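\documentclass[a4paper,10pt]{article}
\usepackage[a4paper, total={7in, 10in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\spn}{sp}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Two Timescale Off-policy Learning with General Function Approximation and the Exact Boundary of the Deadly Triad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all function classes with a bias term, linear or not, for which off-policy value learning by least squares is guaranteed to work. Fix any discount factor $\gamma>1/2$. We show that fitted iteration with a slowly moving target converges on every problem whose value function lies in the class if and only if the class is described by bounds on differences, $v(s)-v(t)\le c(s,t)$. The same condition is equivalent to the absence of false solutions of the projected Bellman equation. For convex classes it is also equivalent to an identifiability property that involves no algorithm. The reason is a gap: every class has a critical discount factor, and this factor is either $1$ or at most $1/2$. For the safe classes we prove stability and convergence of an incremental two time-scale recursion under arbitrarily controlled sampling. Finally, we deduce that state aggregation is the only linear architecture with a bias term on which off-policy temporal difference learning can be stable for all problems.
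\end{abstract}

\section{Introduction}

Temporal difference (TD) methods estimate a value function by repeatedly fitting a function approximator to targets computed from the current estimate. When the data come from a policy other than the one of interest, they can fail even if the approximator represents the value function exactly \cite{baird,boyan,tvr}. This combination of function approximation, bootstrapping and off-policy data is known as the deadly triad \cite[Chapter 11]{sb}.

One response is to change the algorithm. Gradient TD methods \cite{tdc} add a second iterate. Karmakar and Bhatnagar \cite{kb} proved convergence of one of them, TDC, along a single trajectory, through a theory of two time-scale stochastic approximation with controlled Markov noise. Boundedness of the iterates, which they assume, was recently established in \cite{mclz}. These results concern linear features. They show that the projected Bellman equation is solved, and leave open whether its solution is close to the value function. A second response is to restrict the approximator. State aggregation and averagers have been known to be safe on every problem since the work of Gordon \cite{gordon} and of Tsitsiklis and Van Roy \cite{tvr}. For general nonlinear classes, the available guarantees tie the class to the environment, as Bellman completeness does \cite{chenjiang}, or reweight the data \cite{vdl}. The basic question is then: \emph{which approximators are safe?}

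Here we answer this question for every class of functions that is closed under adding constants. We assume no linearity, convexity or smoothness. For any one discount factor above $1/2$, the safe classes are exactly those defined by bounds on differences of two values. We call them Lipschitz classes. They include aggregated, monotone and Lipschitz functions. Every other class fails on some problem whose value function it represents. In essence, the proof finds inside every other class a copy of the ``$\theta\to2\theta$'' counterexample of \cite{tvr}. The number $1/2$ cannot be lowered. Neural networks of any fixed size fail for every $\gamma>1/2$, and balls of strictly positive definite kernels on infinite domains fail for every $\gamma>0$. False solutions appear as soon as the behaviour policy departs from the target policy with probability of order $1-\gamma$.

The closest earlier works are \cite{gordon} and \cite{hutter}. Gordon identified expansion of the maximum norm by the fitting procedure as the cause of failure, and Theorem \ref{threshold} is a quantitative form of his idea. Hutter, Yang-Zhao and Majeed characterize uniqueness of the solution for linear features by a shape condition on the functions in their span, and deduce that aggregation is sufficient. Necessary and sufficient conditions for a \emph{given} linear problem are in \cite{perdomo,wu}. On the positive side, monotonicity has been exploited in \cite{kt,jp} and Lipschitz continuity in \cite{tang}. Order preservation by projections onto lattices, which is the content of Lemma \ref{lattice}, is classical \cite{ok}. To our knowledge, the classification of arbitrary classes and the gap between $1/2$ and $1$ are new. The proofs are elementary.

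Section \ref{sec_def} sets up the problem and states the theorems, and Section \ref{mres} proves them. Section \ref{disc} examines the hypotheses. Section \ref{app} applies the results to TD($\lambda$) and TDC. We end with some open questions.

\section{Background, Problem Definition, and Assumptions}
\label{sec_def}

\subsection{\textit{Definition and Notation}}

Let $X$ be any set of inputs. A \emph{class} is a non-empty set $\V$ of real functions on $X$. We always assume the following.
\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item If $v\in\V$ and $c\in\R$, then $v+c\in\V$.
\end{enumerate}
This holds for every architecture with a free output bias. For finite $S\subset X$, let $\V_S\subset\R^S$ be the closure of the set of restrictions of members of $\V$ to $S$. We call $\V$ convex, or linear, if every $\V_S$ is so.

For $v\in\R^S$ we write $\|v\|=\max|v|$ and $\spn(v)=\max v-\min v$. The indicator of a point $s$ or a set $I$ is $\one_s$ or $\one_I$. A \emph{weight} is a function $D:S\to(0,\infty)$. It defines the inner product $\langle u,v\rangle_D=\sum_sD(s)u(s)v(s)$, its norm $\|\cdot\|_D$, and the set of least squares fits
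\[
\Pi_Dy=\argmin_{v\in\V_S}\|v-y\|_D .
\]
This set is non-empty and compact. For convex $\V$ it is a single point.

\begin{lem}
\label{basic}
Let $v\in\Pi_Dy$.
\begin{enumerate}[label=(\roman*)]
\item $\Pi_D(y+c)=\Pi_Dy+c$ for constants $c$, and $\langle v-y,1\rangle_D=0$.
\item $\|v-f\|_D\le2\|y-f\|_D$ for $f\in\V_S$. The map $(D,y)\mapsto\Pi_Dy$ is locally bounded and has closed graph.
\item $\Pi_D(v+\beta(y-v))=\{v\}$ for $0\le\beta<1$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) follows from \textbf{(A1)}. Part (ii) follows from $\|v-y\|_D\le\|f-y\|_D$, which is preserved under limits. For (iii), the closed ball centred at $v+\beta(y-v)$ that passes through $v$ lies, apart from $v$, in the open ball of radius $\|y-v\|_D$ about $y$.
\end{proof}

\begin{defn}
$\V$ is a \emph{Lipschitz class} if there is $c:X\times X\to(-\infty,\infty]$ such that, for every finite $S$,
\[
\V_S=\{v\in\R^S:\ v(s)-v(t)\le c(s,t)\ \text{for all }s,t\in S\}.
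\]
\end{defn}
Examples are the $L$-Lipschitz functions for a metric, the increasing functions for a partial order, and the functions that are constant on the cells of a partition. The last kind is called an \emph{aggregation space}. Every linear Lipschitz class is of this kind on each finite set, since a difference $v(s)-v(t)$ that is bounded above on a vector space vanishes on it.

\begin{defn}
The \emph{expansion constant} $\Lambda=\Lambda(\V)$ is the least number in $[1,\infty)$ such that
\begin{equation}
\label{Lambda}
\spn(v-f)\le\Lambda\,\spn(y-f)
\end{equation}
for all finite $S$, weights $D$, $y\in\R^S$, $f\in\V_S$ and $v\in\Pi_Dy$. If there is no such number, $\Lambda=\infty$.
\end{defn}

\begin{defn}
An \emph{obstruction of size $k$} is a set $B\subset X$ of $k$ points together with a vector $y\in\R^B\setminus\V_B$ whose restriction to $B\setminus\{s\}$ lies in $\V_{B\setminus\{s\}}$ for every $s\in B$.
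\end{defn}

\subsection{\textit{Problem Definition}}

Fix $\gamma\in(0,1)$. A \emph{problem} consists of a finite set $S\subset X$ and, for each $s\in S$, the joint law of a bounded reward $R$ and a non-empty set $Y\subset S$. Its Bellman operator is
\[
(T\theta)(s)=E_s\Big[R+\gamma\max_{t\in Y}\theta(t)\Big].
\]
In control, $S$ is the set of state-action pairs and $Y$ is the set of pairs available at the next state. In an \emph{evaluation problem} $Y$ is a single point, so that $T\theta=r+\gamma P\theta$ with $P$ the transition matrix of the target policy. In all cases
\begin{equation}
\label{Tbound}
\gamma\min(\theta-\theta')\le T\theta-T\theta'\le\gamma\max(\theta-\theta').
\end{equation}
The \emph{value function} $Q^*$ is the fixed point of $T$. Put $\epsilon=\min_{f\in\V_S}\|f-Q^*\|$, and call the problem \emph{realizable} if $\epsilon=0$.

The learner sees triples $(Z_n,R_n,Y_n)$, $n\ge0$, and uses step sizes $a(n)$. We assume:
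\begin{enumerate}[label=\textbf{(A\arabic*)}]
\setcounter{enumi}{1}
\item For some filtration $\{\F_n\}$, $Z_n\in S$ is $\F_n$-measurable and $(R_n,Y_n)$ is $\F_{n+1}$-measurable. Given $\F_n$, the pair $(R_n,Y_n)$ has the law attached to $Z_n$.
\item Almost surely, $\{Z_n\}$ visits every point of $S$ infinitely often.
\item $a(n)\in[0,1]$ are deterministic and $\sum_na(n)=\infty$.
\end{enumerate}

\begin{rmk}
The process $\{Z_n\}$ may be driven by the iterates and by any further control, like the controlled Markov noise of \cite{kb}. It need not have limiting frequencies.
\end{rmk}

We study the coupled recursions
\begin{align}
w_n&\in\argmin_{w\in\V_S}\ \sum_{m\le n}\Big(R_m+\gamma\max_{t\in Y_m}\theta_n(t)-w(Z_m)\Big)^2,\label{fit}\\
\theta_{n+1}&=\theta_n+a(n)\,(w_n-\theta_n).\label{slow}
\end{align}
They start at a time $N$ from $\theta_N\in\R^S$, and $\theta_n$ is held fixed until every point has been visited. Ties in \eqref{fit} are broken arbitrarily. This is learning with a replay buffer and a target function, where the faster regression is run to completion. The choice $a(n)\equiv1$ gives fitted Q-iteration \cite{ernst}.

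Let $D_n$ be the empirical distribution of $Z_0,\dots,Z_n$, and let $T_n$ be the Bellman operator of the empirical laws. Then \eqref{fit} says that $w_n\in\Pi_{D_n}T_n\theta_n$. The corresponding slower differential inclusion is $\dot\theta\in\Pi_DT\theta-\theta$. Its equilibria solve the projected Bellman equation
\begin{equation}
\label{pbe}
v\in\Pi_DTv .
\end{equation}

\subsection{\textit{Statement of the results}}

Two problems on $S$ \emph{agree on} $U\subset S$ if they attach the same law to each $s\in U$. No algorithm can tell them apart from data collected in $U$. Our main result is as follows.

\begin{thm}[Characterization of the safe classes]
\label{main}
Fix $\gamma\in(1/2,1)$, a class $\V$ satisfying \textbf{(A1)}, and step sizes satisfying \textbf{(A4)} with $a(n)\to0$. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\V$ is a Lipschitz class.
\item For every realizable problem, all data satisfying \textbf{(A2)}--\textbf{(A3)}, and all $N$ and $\theta_N$, the iterates \eqref{fit}--\eqref{slow} satisfy $\theta_n\to Q^*$ a.s.
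\item For every realizable problem and every weight, $Q^*$ is the only solution of \eqref{pbe}.
\end{enumerate}
If $\V$ is convex, they are also equivalent to:
\begin{enumerate}[label=(\alph*)]
\setcounter{enumi}{3}
\item Let two realizable problems with value functions $f$ and $g$ agree on $U$. If $f$ is the largest member of $\V_S$ that equals $f$ on $U$, then $g\le f$. If it is the smallest, then $g\ge f$.
\end{enumerate}
\end{thm}

Condition (d) compares reinforcement learning with supervised learning. If exact labels on $U$ certify $f$ as an upper or a lower bound, then transitions out of $U$ must certify it too. The equivalence of (a)--(c) follows from the next two theorems, which cover all discount factors.

\begin{thm}[The critical discount factor is $1/\Lambda$]
\label{threshold}
Assume \textbf{(A1)}--\textbf{(A4)}.
\begin{enumerate}[label=(\roman*)]
\item Let $\gamma\Lambda<1$. On every problem,
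\[
\limsup_n\|\theta_n-Q^*\|\le\frac{7\Lambda\epsilon}{(1-\gamma)(1-\gamma\Lambda)}\quad\text{a.s.}
\]
If $\epsilon=0$, then $Q^*$ is the only solution of \eqref{pbe}.
\item Let $\gamma\Lambda>1$. There is a finite $B\subset X$ such that on every finite $S\supset B$ one can find a realizable evaluation problem, a probability weight $D$, a number $a_0>0$ and an open half-space $H$ with the following properties. The set $H$ meets $\V_S$, and $Q^*\notin\overline H$. If $D_n\to D$ a.s., there is an a.s.\ finite $N_0$ such that, for $N\ge N_0$,
\[
\theta_N\in H\ \text{ and }\ \sup_{n\ge N}a(n)\le a_0\quad\Longrightarrow\quad\theta_n\in H\ \text{ for all }n\ge N .
\]
If $\V$ is linear, then $N\ge N_0$ and $\theta_N\in H$ imply $\|\theta_n\|\to\infty$, without the bound $a_0$. For every $\V$, there is also a realizable evaluation problem on $S$ for which \eqref{pbe} has a solution other than $Q^*$.
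\end{enumerate}
\end{thm}

\begin{thm}[The gap]
\label{gap}
If $\V$ is a Lipschitz class, then $\Lambda=1$. Otherwise $\Lambda\ge2$. If $\V$ is convex and has an obstruction of size $k$, then $\Lambda\ge\lceil k/2\rceil$.
\end{thm}

For the safe classes the data need not be stored. Let $\Pi$ be the unweighted projection onto $\V_S$. From $w_0\in\V_S$ and $\theta_0\in\R^S$, run
\begin{equation}
\label{inc}
\begin{split}
w_{n+1}&=\Pi\Big(w_n+b(n)\big[R_n+\gamma\max_{t\in Y_n}\theta_n(t)-w_n(Z_n)\big]\one_{Z_n}\Big),\\
\theta_{n+1}&=\theta_n+a(n)(w_{n+1}-\theta_n).
\end{split}
\end{equation}
We only need the usual conditions for tabular Q-learning \cite{watkins}:
\begin{enumerate}[label=\textbf{(A\arabic*)}]
\setcounter{enumi}{4}
\item $b(n)\in[0,1]$ is $\F_n$-measurable. Almost surely, $\sum_nb(n)^2<\infty$ and $\sum_{n:Z_n=s}b(n)=\infty$ for each $s$.
\end{enumerate}

\begin{thm}[Incremental learning]
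\label{online}
Let $\V$ be a Lipschitz class and assume \textbf{(A2)}, \textbf{(A4)} and \textbf{(A5)}. On every problem, the iterates \eqref{inc} are bounded and
\[
\limsup_n\max\big(\|\theta_n-Q^*\|,\|w_n-Q^*\|\big)\le\frac{2\epsilon}{1-\gamma}\quad\text{a.s.}
\]
\end{thm}

No relation between $a(n)$ and $b(n)$ is required. With $a(n)\equiv1$, \eqref{inc} is Q-learning followed by a projection, a scheme studied for monotone functions in \cite{kt}.

\section{Main Results}
\label{mres}

We begin with the idea. Suppose that a vector $y$ violates a constraint of the class involving three or more points, and that changing any single coordinate can repair it. Two of these repairs go in the same direction. Take the smaller repair as the true value function, and weight the data so that least squares makes the larger one. The error of the fit is then the sum of the two repairs, whereas the error of $y$ was only the smaller one. So fitting at least doubles the error, and a Bellman backup with $\gamma>1/2$ need not undo this.

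\begin{lem}
\label{lattice}
Let $\V$ be a Lipschitz class, $v=\Pi_Dy$ and $v'=\Pi_Dy'$. For every constant $c$,
\[
\|(v-v'-c)^+\|_D\le\|(y-y'-c)^+\|_D .
\]
Consequently $\min(y-y')\le v-v'\le\max(y-y')$, and $\Lambda=1$.
\end{lem}
\begin{proof}
The set $\V_S$ is convex and closed under pointwise maxima and minima. Put $h=(v-v'-c)^+$. Then $v-h=\min(v,v'+c)$ and $v'+h=\max(v',v-c)$ lie in $\V_S$. The variational inequalities for the two projections give $\langle y-v,h\rangle_D\ge0\ge\langle y'-v',h\rangle_D$. Hence
\[
\|h\|_D^2=\langle v-v'-c,h\rangle_D\le\langle y-y'-c,h\rangle_D\le\|(y-y'-c)^+\|_D\,\|h\|_D .
\]
Take $c=\max(y-y')$, and then exchange $y$ and $y'$, to get the second claim. The choice $y'=f\in\V_S$ gives $\Lambda=1$.
\end{proof}

For an obstruction $(B,y)$ and $s\in B$, define the \emph{fibre} $J_s=\{x\in\R:\ y+x\one_s\in\V_B\}$. It is closed and does not contain $0$. When it is non-empty, put $\delta_s=\min\{|x|:x\in J_s\}>0$.

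\begin{lem}
\label{obstruction}
If $\V$ has an obstruction of size $k\ge3$, then $\Lambda\ge2$. If $\V$ is also convex, then $\Lambda\ge\lceil k/2\rceil$.
\end{lem}
\begin{proof}
For $i\in B$ and $\eta>0$, let $D^{i,\eta}$ be the weight equal to $\eta$ at $i$ and to $1$ elsewhere on $B$.

Suppose first that some $J_i$ is empty, and let $v^\eta\in\Pi_{D^{i,\eta}}y$. For every $g\in\V$,
\[
\sum_{s\ne i}(v^\eta(s)-y(s))^2\le\sum_{s\ne i}(g(s)-y(s))^2+\eta\,(g(i)-y(i))^2 .
\]
By the definition of an obstruction, the sum on the right can be made arbitrarily small. So $v^\eta\to y$ off $i$ as $\eta\to0$. Since $J_i$ is empty and $\V_B$ is closed, $|v^\eta(i)|\to\infty$. Fixing any $f\in\V_B$ in \eqref{Lambda} gives $\Lambda=\infty$.

Now let all fibres be non-empty. Each $J_s$ contains $\delta_s$ or $-\delta_s$. Replacing $\V$ by $-\V$ does not change $\Lambda$, so we may assume that
\[
I=\{s\in B:\ y-\delta_s\one_s\in\V_B\}
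\]
has $m\ge\lceil k/2\rceil\ge2$ elements. Let $i$ maximize $\delta_s$ over $I$, and let $j\in I\setminus\{i\}$. For $0<\tau<\delta_i$ put $y'=y-\tau\one_i$, and let $v^\eta\in\Pi_{D^{i,\eta}}y'$. Comparison with $y-\delta_i\one_i$ gives
\[
\sum_{s\ne i}(v^\eta(s)-y(s))^2+\eta\,(v^\eta(i)-y'(i))^2\le\eta\,(\delta_i-\tau)^2 .
\]
Thus $v^\eta$ is bounded as $\eta\to0$, and each limit point is $y+x\one_i$ with $x\in J_i$ and $|x+\tau|\le\delta_i-\tau$. Since $J_i$ misses $(-\delta_i,\delta_i)$, this forces $x=-\delta_i$. Therefore
\begin{equation}
\label{limit}
v^\eta\to y-\delta_i\one_i\qquad(\eta\to0).
\end{equation}
Take $f=y-\delta_j\one_j\in\V_B$. Then $\spn(y'-f)=\delta_j+\tau$, while $\spn(v^\eta-f)\to\delta_j+\delta_i\ge2\delta_j$. Letting $\tau\to0$ gives $\Lambda\ge2$.

If $\V$ is convex, put $h=(\sum_{s\in I}1/\delta_s)^{-1}\le\delta_i/m$. Take instead $\tau=h$ and
\[
f=\sum_{s\in I}\frac h{\delta_s}\,(y-\delta_s\one_s)=y-h\one_I\in\V_B .
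\]
By \eqref{limit},
\begin{equation}
\label{convexwitness}
y'-f=h\one_{I\setminus\{i\}},\qquad (v^\eta-f)(j)-(v^\eta-f)(i)\to\delta_i\ge mh .
\end{equation}
Hence $\Lambda\ge m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
By Lemmas \ref{lattice} and \ref{obstruction}, it remains to consider a class that is not Lipschitz and has no obstruction of size three or more. If $y\notin\V_S$, a minimal set $B\subset S$ with $y|_B\notin\V_B$ is an obstruction. It cannot be a single point, by \textbf{(A1)}. So membership in $\V_S$ is decided on pairs.

Again by \textbf{(A1)}, $\V_{\{i,j\}}=\{v:v(j)-v(i)\in E_{ij}\}$ for a closed set $E_{ij}\subset\R$. If all these sets were intervals, $\V$ would be a Lipschitz class. Hence some $E_{ij}$ contains points $\alpha<\beta$ and nothing between them. On $S=\{i,j\}$ choose $f$ with $f(j)-f(i)=\alpha$, and $y$ with $y(j)-y(i)=(\alpha+\beta)/2+\tau$ for small $\tau>0$. Least squares selects the nearest admissible difference, which is $\beta$. So $\Lambda\ge(\beta-\alpha)/((\beta-\alpha)/2+\tau)$, and this tends to $2$ as $\tau\to0$.
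\end{proof}

Next we turn expansion into a counterexample. Given $i,j\in S$, write $\ell(v)=v(j)-v(i)$.

\begin{lem}
\label{witness}
Let $\gamma\Lambda>1$. There is a finite $B$ such that for every finite $S\supset B$ there are $i,j\in S$, $f\in\V_S$, $p\in[0,1]^S$, $z_*>0$ and a probability weight $D$ with
\begin{equation}
\label{wit}
\ell(v-f)>z_*\qquad\text{for all }v\in\Pi_D(f+\gamma z_*p).
\end{equation}
\end{lem}
\begin{proof}
As $\Lambda>1/\gamma>1$, there are $B,D,y,f$ and $v\in\Pi_Dy$ with $\gamma\spn(v-f)>\spn(y-f)$. The right side is positive, since otherwise $y\in\V_B$ and $v=y$. Move $y$ slightly towards $v$. The inequalities persist, and $\Pi_Dy=\{v\}$ by Lemma \ref{basic}(iii). Add a constant to $y$ and $v$ so that $\min(y-f)=0$. Put $z_*=\spn(y-f)/\gamma$ and $p=(y-f)/(\gamma z_*)$. Let $j$ maximize and $i$ minimize $v-f$. This gives \eqref{wit} on $B$.

Now let $S\supset B$. By Lemma \ref{basic}(ii), \eqref{wit} survives small changes of $f$, so we may take $f$ to be a member of $\V$. On $S\setminus B$ extend $p$ by $0$ and $D$ by $\eta>0$. Let $v^\eta\in\V_S$ be a fit of $y=f+\gamma z_*p$. For every $g\in\V$,
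\[
\sum_{s\in B}D(s)(v^\eta(s)-y(s))^2\le\sum_{s\in B}D(s)(g(s)-y(s))^2+\eta\sum_{s\in S\setminus B}(g(s)-y(s))^2 .
\]
So $v^\eta|_B$ is bounded as $\eta\to0$, and its limit points are fits on $B$. Hence \eqref{wit} holds on $S$ for small $\eta$. Normalizing $D$ does not change $\Pi_D$.
\end{proof}

We associate with $(f,p,i,j)$ the following evaluation problem. From $s$ the next state $s'$ is $j$ with probability $p(s)$ and $i$ otherwise. The reward is $f(s)-\gamma f(s')$. Then
\begin{equation}
\label{ranktwo}
T\theta=f+\gamma\,(\theta-f)(i)+\gamma\,\ell(\theta-f)\,p,
\end{equation}
where the middle term is a constant function. In particular $Q^*=f$, so the problem is realizable.

We also use a standard fact. Under \textbf{(A4)}, if $0\le\beta<1$ and $\{u_n\}$ is bounded, then
\begin{equation}
\label{average}
x_{n+1}\le(1-a(n))x_n+a(n)(\beta x_n+u_n)\quad\Longrightarrow\quad\limsup_nx_n\le\frac{\limsup_nu_n}{1-\beta}.
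\end{equation}
Indeed, for any $x$ above the last quantity, $(x_n-x)^+$ eventually shrinks at step $n$ by the factor $1-(1-\beta)a(n)$.

\begin{proof}[Proof of Theorem \ref{threshold}]
(i) Choose $f\in\V_S$ with $\|f-Q^*\|=\epsilon$, and put $\xi_n=\|T_nf-f\|$. By \textbf{(A2)} and \textbf{(A3)}, the samples taken at successive visits to a point form an infinite i.i.d.\ sequence. So $T_nf\to Tf$ and $\limsup\xi_n\le2\epsilon$ a.s. The operator $T_n$ satisfies \eqref{Tbound}, whence
\[
\spn(w_n-f)\le\Lambda\spn(T_n\theta_n-f)\le\gamma\Lambda\spn(\theta_n-f)+2\Lambda\xi_n .
\]
By \eqref{average}, the upper limits of $\spn(\theta_n-f)$ and $\spn(w_n-f)$ are at most $\sigma=4\Lambda\epsilon/(1-\gamma\Lambda)$. By Lemma \ref{basic}(i), $w_n-f$ and $T_n\theta_n-f$ have the same mean under $D_n$. Therefore
\[
\|w_n-f\|\le\gamma\|\theta_n-f\|+\xi_n+\spn(w_n-f).
\]
A second use of \eqref{average} gives $\limsup\|\theta_n-f\|\le(2\epsilon+\sigma)/(1-\gamma)$. Adding $\epsilon$ yields the stated bound.

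If $\epsilon=0$ and $v$ solves \eqref{pbe}, then $\spn(v-Q^*)\le\gamma\Lambda\spn(v-Q^*)$. So $v=Q^*+c$ for a constant $c$. Then $Tv=Q^*+\gamma c$ lies in $\V_S$ and is its own fit, which forces $c=0$.

(ii) Take the problem \eqref{ranktwo} given by Lemma \ref{witness}, and let $H=\{\theta:\ell(\theta-f)>z_*\}$. By \eqref{wit} it meets $\V_S$, and clearly $f\notin\overline H$. The operator $T_n$ has the form \eqref{ranktwo} with $p$ replaced by empirical frequencies $p_n$, and $p_n\to p$ a.s. Put $z_n=\ell(\theta_n-f)$ and $g_n=\ell(w_n-f)$. Up to an additive constant, $w_n\in\Pi_{D_n}(f+\gamma z_np_n)$. Also
\[
z_{n+1}=(1-a(n))z_n+a(n)g_n .
\]
By \eqref{wit} and Lemma \ref{basic}(ii), there are $\delta,K>0$ such that, whenever $\|D_n-D\|\le\delta$ and $\|p_n-p\|\le\delta$,
\[
|g_n|\le K|z_n|,\qquad\text{and}\qquad g_n\ge z_*+\delta\ \text{ if }z_n\in[z_*,z_*+\delta].
\]
We take $\delta<\min D$. Let $N_0$ be a time after which $D_n$ and $p_n$ stay this close to their limits. Choose $a_0>0$ with $(1-a_0(1+K))(z_*+\delta)>z_*$, and let $n\ge N_0$ and $a(n)\le a_0$. If $z_*<z_n\le z_*+\delta$, then $z_{n+1}\ge z_n$. If $z_n>z_*+\delta$, then $z_{n+1}\ge(1-a_0(1+K))z_n>z_*$. So the iterates never leave $H$.

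If $\V$ is linear, \eqref{wit} says that $\gamma\ell(\Pi_Dp)>1$. Moreover $g_n=\gamma\ell(\Pi_{D_n}p_n)z_n$. After enlarging $N_0$ we get $z_{n+1}\ge(1+\delta'a(n))z_n$ for a fixed $\delta'>0$, so $z_n\to\infty$.

Finally, pick $v\in\Pi_D(f+\gamma z_*p)$ and put $z=\ell(v-f)>z_*$. Consider \eqref{ranktwo} with $p$ replaced by $(z_*/z)p$, and let $c=\gamma(v-f)(i)/(1-\gamma)$. Then $T(v+c)=f+\gamma z_*p+c$. By Lemma \ref{basic}(i), $v+c$ solves \eqref{pbe}. It differs from $f$ because $z\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If (a) holds, then $\Lambda=1$, and Theorem \ref{threshold}(i) gives (b) and (c). If (a) fails, then $\gamma\Lambda\ge2\gamma>1$, and Theorem \ref{threshold}(ii) shows that (c) fails. To see that (b) fails, draw $Z_n$ i.i.d.\ from $D$ and start in $H$ at a large deterministic time $N$. The iterates then stay in $H$ with probability at least $P(N_0\le N)$, which tends to one.

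To prove that (a) implies (d), let $f$ be the largest member and suppose $M=\max(g-f)>0$. The two Bellman operators coincide on $U$, so \eqref{Tbound} gives $g-f\le\gamma M$ there. Hence $\max(f,g-\gamma M)\in\V_S$ equals $f$ on $U$. It exceeds $f$ by $(1-\gamma)M$ at some point, a contradiction. The other case is symmetric.

Lastly, let $\V$ be convex and not Lipschitz. The sets $E_{ij}$ in the proof of Theorem \ref{gap} are intervals, so there is an obstruction $(B,y)$ of size at least three. Move $y$ slightly towards a point in the relative interior of $\V_B$. It stays outside $\V_B$, and each restriction to $B\setminus\{s\}$ enters the relative interior of the coordinate projection of $\V_B$. So we may assume that all fibres are non-empty. As in Lemma \ref{obstruction}, after a change of sign there are $i\ne j$ with $\delta_j\le\delta_i$ such that
\[
f=y-\delta_i\one_i\qquad\text{and}\qquad g=y-\delta_j\one_j+\delta_j
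\]
lie in $\V_B$. A change of sign only exchanges the two halves of (d) for evaluation problems.

Let $U=B\setminus\{i\}$. The interval $J_i$ has right endpoint $-\delta_i$, so $f$ is the largest member of $\V_B$ that equals $f$ on $U$. The function $g-f$ is $0$ at $j$, $\delta_i+\delta_j$ at $i$, and $\delta_j$ elsewhere. Make $i$ and $j$ absorbing. From every other state, go to $i$ with probability $\delta_j/(\gamma(\delta_i+\delta_j))\le1/(2\gamma)<1$, and to $j$ otherwise. Then $(I-\gamma P)(g-f)=0$ on $U$. The problems with deterministic rewards $(I-\gamma P)f$ and $(I-\gamma P)g$ therefore agree on $U$. Their value functions are $f$ and $g$, and $g>f$ off $j$. So (d) fails.
\end{proof}

For the last proof we recall the Robbins--Siegmund theorem \cite{rs}. Let $V_n,U_n,\beta_n$ be non-negative and adapted, with $E[V_{n+1}|\F_n]\le V_n-U_n+\beta_n$ and $\sum\beta_n<\infty$ a.s. Then a.s.\ $V_n$ converges and $\sum U_n<\infty$.

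\begin{proof}[Proof of Theorem \ref{online}]
Choose $f\in\V_S$ with $\|f-Q^*\|=\epsilon$, and put $\xi=\|Tf-f\|\le(1+\gamma)\epsilon$. Let $\Delta_n$ denote the square bracket in \eqref{inc}.

\emph{Stability.} Let $K_0$ bound $|R_n+\gamma\max_{Y_n}f-f(Z_n)|$, and put $K=\max(\|\theta_0-f\|,\|w_0-f\|,K_0/(1-\gamma))$. Suppose $\theta_n$ and $w_n$ are within $K$ of $f$. Since $K_0+\gamma K\le K$, so is the argument of $\Pi$ in \eqref{inc}. By Lemma \ref{lattice} so is $w_{n+1}$, and hence $\theta_{n+1}$. Thus the iterates are bounded and $|\Delta_n|\le2K$. The same lemma gives $\|w_{n+1}-w_n\|\le2Kb(n)\to0$.

\emph{A family of Lyapunov functions.} Put $e_n=w_n-f$ and $\Psi_c(e)=\sum_s((e(s)-c)^+)^2$. Fix an integer $N$ and a rational $M$. Let $\tau$ be the first $n\ge N$ with $\max(\theta_n-f)>M$. Let $c>c_0=\gamma M+\xi$ be rational, and write $x_n=e_n(Z_n)-c$. For $N\le n<\tau$, \eqref{Tbound} gives
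\[
E[\Delta_n|\F_n]=(T\theta_n)(Z_n)-w_n(Z_n)\le c_0-e_n(Z_n)\le-x_n .
\]
By Lemma \ref{lattice} and the inequality $((x+u)^+)^2\le(x^+)^2+2x^+u+u^2$,
\[
E[\Psi_c(e_{n+1})|\F_n]\le\Psi_c(e_n)-2b(n)(x_n^+)^2+4K^2b(n)^2 .
\]
Apply the Robbins--Siegmund theorem to the process stopped at $\tau$. Almost surely on $\{\tau=\infty\}$, for all rational $c>c_0$, the sequence $\Psi_c(e_n)$ converges and $\sum b(n)(x_n^+)^2<\infty$. By \textbf{(A5)}, it follows that $\liminf_ne_n(s)\le c_0$ for every $s$.

\emph{From lower limits to upper limits.} Fix such a sample point. All limit points $e$ of $\{e_n\}$ give the same continuous function $c\mapsto\Psi_c(e)$ on $(c_0,\infty)$. This function fails to be twice differentiable exactly at the coordinates of $e$ that exceed $c_0$. So those coordinates belong to one finite set, the same for all limit points.

Suppose that $\limsup_ne_n(s)>c_0$ for some $s$. The increments of $e_n(s)$ tend to zero and its lower limit is at most $c_0$. Its limit points then fill an interval above $c_0$, a contradiction. Hence $\limsup_n\max e_n\le\gamma M+\xi$ a.s.\ on $\{\tau=\infty\}$.

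\emph{Conclusion.} Let $\bar M=\limsup_n\max(\theta_n-f)$. For each rational $M>\bar M$ there is an $N$ with $\tau=\infty$. Using \eqref{average} with $\beta=0$, we obtain
\[
\bar M\le\limsup_n\max e_n\le\gamma\bar M+\xi\quad\text{a.s.}
\]
Both upper limits are therefore at most $\xi/(1-\gamma)$. The same argument applies to $f-\theta_n$ and $f-w_n$, by the other half of \eqref{Tbound}. Finally, $\epsilon+\xi/(1-\gamma)\le2\epsilon/(1-\gamma)$.
\end{proof}

\section{Discussion on the assumptions}
\label{disc}

\subsection{\textit{The discount factor}}

The bounds in Theorem \ref{gap} are attained. Let $X$ be the disjoint union of sets $I$ and $J$ of size $m\ge2$, and let $\V=\{v:\sum_Iv=\sum_Jv\}$. It has an obstruction of size $2m$, and $\V_S=\R^S$ for $S\ne X$. On $X$, the fit $\Pi_Dy$ is an average, with weights proportional to $1/D(s)$, of the vectors obtained by resetting one coordinate $s$ of $y$ to satisfy the constraint. The reset coordinate minus any other coordinate is a difference of two sums of $m$ entries of $y$. So $\spn(\Pi_Dy)\le m\spn(y)$, and $\Lambda=m$. With $m=2$, this shows that Theorem \ref{main} is false for every $\gamma<1/2$.

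\subsection{\textit{The function class}}

\begin{cor}
The following classes fail conditions (b) and (c) of Theorem \ref{main}.
\begin{enumerate}[label=(\roman*)]
\item For every $\gamma>1/2$: any class of finite pseudo-dimension that satisfies \textbf{(A1)}, is closed under positive scaling, and contains a function with infinitely many values.
\item For every $\gamma>0$: the class $\{c+h:c\in\R,\ \|h\|_{\mathcal H}\le1\}$, where $\mathcal H$ is the reproducing kernel Hilbert space of a strictly positive definite kernel on an infinite set.
\end{enumerate}
\end{cor}
\begin{proof}
(i) Suppose the class is Lipschitz, and let $g\in\V$ be injective on $S$. Scaling $g$ shows that $c\ge0$, and that $c(s,t)=\infty$ when $g(s)>g(t)$. So $\V_S$ contains the open set of vectors ordered like $g$, and $\V$ pseudo-shatters $S$. Since $S$ can be arbitrarily large, this is a contradiction.

(ii) Let $G$ be the kernel matrix on a finite set $S$ with at least three points. Choose $\nu\in\R^S$ with zero sum and no zero entry, and put $u=G\nu/\sqrt{\nu^TG\nu}$. The set $\V_S$ is the ellipsoid $\{v^TG^{-1}v\le1\}$ plus constants. Up to scale, $\nu$ is its only supporting functional at $u$. Hence each restriction of $u$ to $S\setminus\{s\}$ is interior to $\V_{S\setminus\{s\}}$. So $(1+\tau)u$ is an obstruction for small $\tau>0$. Theorem \ref{gap} gives $\Lambda=\infty$, and Theorem \ref{threshold}(ii) applies.
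\end{proof}

Part (i) covers ReLU and sigmoid networks of any fixed size on $\R^m$ with a linear output layer \cite{ab}. Safety also has a statistical price. If a Lipschitz class on $[0,1]^m$ contains the functions $\pm x_1,\dots,\pm x_m$, then $c(x,x')\ge\max_k|x_k-x'_k|$. On finite sets it therefore contains every $1$-Lipschitz function for this metric.

Assumption \textbf{(A1)} cannot be dropped from the gap. For the line spanned by $(1,1.1)$ we have $\|\Pi_Dy\|\le1.1\|y\|$, so $\Pi_DT$ is a contraction for all $\gamma<1/1.1$.

\subsection{\textit{The behaviour policy}}
\label{behaviour}

The data in Theorem \ref{threshold}(ii) can come from one trajectory of a stationary policy. Given $P$ and a probability weight $D$, choose $\kappa\in(0,1)$ with $(1-\kappa)DP<D$ entrywise. Consider two actions. The first moves according to $P$. The second restarts from the distribution $(D-(1-\kappa)DP)/\kappa$. The target policy always takes the first action, and the behaviour policy takes the second with probability $\kappa$.

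The behaviour chain has positive transition probabilities and stationary distribution $D$. Keeping the transitions made with the first action, which is the sub-sampling scheme discussed in \cite{kb}, gives data satisfying \textbf{(A2)}--\textbf{(A3)} with $D_n\to D$. For false solutions of \eqref{pbe}, the two policies can be very close.

\begin{cor}
If $\V$ is not a Lipschitz class, there is a constant $K_\V$ with the following property. For all $\gamma$ close enough to $1$, there is a realizable problem of the above form, with $\kappa\le K_\V(1-\gamma)$, in which \eqref{pbe} has a solution other than $Q^*$.
\end{cor}
\begin{proof}
At discount factor $2/3$, Theorems \ref{threshold} and \ref{gap} give a problem with matrix $P_0$, operator $T_0$ and value function $f$, together with $D$ and a false solution $v$. For $\gamma>2/3$ put $\eta=2(1-\gamma)/\gamma$ and $P=(1-\eta)I+\eta P_0$. Then
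\[
I-\gamma P=3(1-\gamma)\big(I-\tfrac23P_0\big).
\]
With rewards $(I-\gamma P)f$, we get $Tv=v+3(1-\gamma)(T_0v-v)$. By Lemma \ref{basic}(iii), $v$ still solves \eqref{pbe}. Put $\kappa=\eta/\min D$, which is below $1$ for $\gamma$ near $1$. Then $DP\le(1+\kappa)D$, so $(1-\kappa)DP<D$.
\end{proof}

The order $1-\gamma$ is optimal for convex classes, by a known argument \cite{by}. Indeed, $(1-\kappa)DP\le D$ implies $\|Pv\|_D^2\le\|v\|_D^2/(1-\kappa)$. So $\Pi_DT$ is a contraction when $\kappa<1-\gamma^2$.

\section{Application: Off-policy temporal difference learning with linear function approximation}
\label{app}

\subsection{\textit{Problem Definition}}

Let $\phi:X\to\R^d$ have linearly independent components whose span $\V$ contains the constants. For an evaluation problem on $S$, let $\Phi$ have rows $\phi(s)^T$. Let $D$ be the stationary distribution of the behaviour chain, viewed also as a diagonal matrix. By Section \ref{behaviour}, every probability weight arises in this way. Put
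\[
C=\Phi^TD\Phi,\qquad A=\Phi^TD(I-\gamma P)\Phi,\qquad b=\Phi^TDr .
\]
Off-policy TD(0) with importance weighting has the o.d.e.\ $\dot\omega=b-A\omega$. For TD($\lambda$), the matrix is $A_\lambda=\Phi^TD(I-\gamma\lambda P)^{-1}(I-\gamma P)\Phi$. When $A$ and $C$ are non-singular, the limit of TDC identified in \cite{kb} is $A^{-1}b$.

If $\V$ is an aggregation space, Lemma \ref{lattice} makes $\Pi_DT$ a contraction. Then $A$ is non-singular whenever $C$ is, and $\|\Phi A^{-1}b-Q^*\|\le2\epsilon/(1-\gamma)$, as in \cite{tvr}. We now show that no other architecture has such a guarantee.

\subsection{\textit{Instability and approximation error}}

\begin{thm}
\label{linear}
Suppose that $\V$ is not an aggregation space, and let $\gamma>1/2$.
\begin{enumerate}[label=(\roman*)]
\item On some realizable problem, $C$ is non-singular and $A$ has a negative eigenvalue. The o.d.e.\ of TD(0) thus has exponentially growing solutions.
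\item For each $K>0$ there is a problem with $A$ and $C$ non-singular, $\epsilon\le1/K$ and $\|\Phi A^{-1}b-Q^*\|\ge K$.
\item There are $U\subset S$ such that $\phi(U)$ and $\phi(S)$ have the same span, and two realizable problems that agree on $U$ but have different values at a point of $U$.
\end{enumerate}
Moreover, let $d\ge2$ and suppose that, among some $d+1$ feature vectors, every $d$ are linearly independent. Then, for any $\gamma\in(0,1)$ and $\lambda\in[0,1)$ with
\begin{equation}
\label{trace}
1-\lambda>\frac{2(1-\gamma)}{\gamma(d-1)},
\end{equation}
the matrix $A_\lambda$ has a negative eigenvalue on some realizable problem.
\end{thm}
\begin{proof}
(i) By Theorem \ref{gap}, $\gamma\Lambda>1$. Apply Lemma \ref{witness} with $S$ so large that $\Phi$ has rank $d$, and take the problem \eqref{ranktwo}. Put $u=\Pi_Dp$. By \eqref{wit}, $\mu=\gamma\ell(u)>1$. The map $M=\gamma\Pi_DP$ acts on $\V_S$ by
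\[
Mv=\gamma v(i)+\gamma\ell(v)u .
\]
It multiplies constants by $\gamma$. Modulo constants it has rank one and eigenvalue $\mu$. Since $C^{-1}A$ is the matrix of $I-M$ in the basis $\Phi$,
\begin{equation}
\label{det}
\det A=(1-\gamma)(1-\mu)\det C<0 .
\end{equation}
A real matrix with negative determinant has a negative eigenvalue.

(ii) Replace $p$ by $\beta p$, and let $\beta$ increase to $1/\mu$. The identity in \eqref{det} holds with $\beta\mu$ in place of $\mu$. So $A$ is non-singular and the norm of $A^{-1}$ tends to infinity. Add to the rewards a vector $\rho$ with $\|\rho\|\le(1-\gamma)/K$. This moves $Q^*$ by at most $1/K$, and moves $\Phi A^{-1}b$ by $\Phi A^{-1}\Phi^TD\rho$. The latter can be made arbitrarily large, because $\Phi^TD$ is onto and $\Phi$ is injective.

(iii) Use the two problems at the end of the proof of Theorem \ref{main}. They have different values on $U\setminus\{j\}$, which is non-empty. Since $y\notin\V_B$ and $y-\delta_i\one_i\in\V_B$, we have $\one_i\notin\V_B$. So a member of $\V_B$ that vanishes on $U$ is zero. This means that $\phi(i)$ lies in the span of $\phi(U)$.

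For the last claim, put $\gamma_\lambda=\gamma(1-\lambda)/(1-\gamma\lambda)$. Then \eqref{trace} says that $\gamma_\lambda>2/(d+1)$. The $d+1$ points carry an obstruction with non-empty fibres. By \eqref{convexwitness}, the vector $p=\one_{I\setminus\{i\}}$ satisfies $\gamma_\lambda\ell(\Pi_Dp)>1$ for some $D$. In the associated problem $i$ and $j$ are absorbing, so $P^2=P$ and $A_\lambda=\Phi^TD(I-\gamma_\lambda P)\Phi$. Now apply \eqref{det} with $\gamma_\lambda$ in place of $\gamma$.
\end{proof}

\begin{rmk}
The three phenomena were known for specially chosen features: (i) from \cite{baird,tvr}, (ii) from \cite{kolter}, and (iii) from \cite{ajx}, which builds on \cite{wfk}. Theorem \ref{linear} shows that all three occur in every linear architecture with a bias term other than aggregation. It is noted in \cite{kb} that convergence of off-policy TD($\lambda$) had been shown only for $\lambda$ near $1$. By \eqref{trace}, such a restriction is necessary for features in general position, and it tightens as $d$ grows.
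\end{rmk}

\begin{cor}
Let $f_\omega(x)$ be continuously differentiable in $\omega\in\R^d$ near $\omega^*$ for each $x$. Suppose that the span of the functions $\partial f_{\omega^*}/\partial\omega_k$ contains the constants and a function with infinitely many values. For every $\gamma>1/2$ there is a problem with value function $f_{\omega^*}$ for which $\omega^*$ is a linearly unstable equilibrium of the TD(0) o.d.e.
\end{cor}
\begin{proof}
The span is finite-dimensional, so it is not an aggregation space. Put $\phi=\nabla_\omega f_{\omega^*}$. Apply Theorem \ref{linear}(i), in orthonormal coordinates on the span of $\phi(X)$, to get $S$, $P$ and $D$. With rewards $(I-\gamma P)f_{\omega^*}$, the o.d.e.\ is $\dot\omega=\Phi_\omega^TD(I-\gamma P)(f_{\omega^*}-f_\omega)$, where $\Phi_\omega$ is the Jacobian of $f_\omega$ on $S$. Its derivative at $\omega^*$ is $-A$.
\end{proof}

\begin{rmk}
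Instability in Theorem \ref{linear} holds in every basis of $\V$. Our positive results, in contrast, concern methods that project in function space. Plain TD can diverge in a badly chosen parametrization of a safe class, as in \cite{baird}, where $\V=\R^S$.
\end{rmk}

\section{Conclusion}

We characterized the function classes with a bias term for which off-policy fitted value learning is always correct. For discount factors above $1/2$ they are exactly the Lipschitz classes. On these, an incremental two time-scale scheme is stable and converges, up to the approximation error, under the conditions of tabular Q-learning. With any other class, a guarantee for such methods must restrict the environment or the data. It remains open to classify the safe classes without \textbf{(A1)}, to describe the non-convex classes that are safe at a given $\gamma\le1/2$, and to determine which parametrizations of a safe class make plain TD stable.

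\end{document}
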